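\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\opt}{\Delta^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}

\title{Minimum Degree Spanning Tree:\\
A Simple Near-Linear Time Algorithm via Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

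\begin{abstract}
Let $\opt$ be the smallest possible maximum degree of a spanning tree of a
graph. Bhattacharya, Farokhnejad, Saranurak and Wang \cite{BFSW26} recently
showed how to find, deterministically, a spanning tree of maximum degree
$\lceil(1+\eps)\opt\rceil+1$ in $\tO(m/\eps^2)$ time, and one of maximum
degree $\opt+1$ in $\tO(mn^{2/3})$ time. Their algorithm searches for
augmenting structures in a changing forest, and its analysis is long.

We give a short proof of both results. The search is replaced by ordinary
bipartite matching in a fixed graph, whose left side consists of the light
subtrees of a heavy-light decomposition. The analysis rests on a single
Hall-type inequality. Combined with almost-linear-time maximum flow, the same
reduction improves the time for degree $\opt+1$ to $m^{1+o(1)}\sqrt n$.
\end{abstract}

\section{Introduction}

The input to the \emph{minimum degree spanning tree} (MDST) problem is a
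connected undirected graph $G=(V,E)$ with $n$ nodes and $m$ edges. The task is
to find a spanning tree whose maximum degree is close to
\[
\opt:=\min_{T\text{ spanning tree of }G}\ \max_{v\in V}\deg_T(v).
\]
Attaining $\opt$ exactly is NP-hard, since a spanning tree of maximum degree
two is a Hamiltonian path.

F\"urer and Raghavachari \cite{FR92} attained $\opt+1$ in $\tO(mn)$ time, and
later work has concentrated on the running time. Duan, He and Zhang
\cite{DHZ20} reached near-linear time at the price of an additive logarithmic
term in the degree. Chekuri, Quanrud and Torres \cite{CQT21} estimated $\opt$
in near-linear time. Bhattacharya, Farokhnejad and Wang \cite{BFW26} attained
$\opt+1$ in $\tO(mn^{3/4})$ time. Finally, Bhattacharya, Farokhnejad,
Saranurak and Wang \cite{BFSW26} proved the two theorems below. We know of no
other proof of either.

\paragraph{Our Results.}
We give a new and much shorter proof of both theorems of \cite{BFSW26}.

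\begin{theorem}\label{thm:one}
For every $\eps\in(0,1]$, a spanning tree of maximum degree at most
$\lceil(1+\eps)\opt\rceil+1$ can be found deterministically in
$\tO(m/\eps^2)$ time.
\end{theorem}

\begin{theorem}\label{thm:two}
A spanning tree of maximum degree at most $\opt+1$ can be found
deterministically in $\tO(mn^{2/3})$ time.
\end{theorem}

The only results we use without proof are dynamic trees and the Hopcroft--Karp
algorithm. If the latter is replaced by the maximum flow algorithm of
\cite{BCK23}, we also obtain a bound that appears to be new; see
Table~\ref{tab:results}.

\begin{theorem}\label{thm:three}
A spanning tree of maximum degree at most $\opt+1$ can be found
deterministically in $m^{1+o(1)}\sqrt n$ time.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & Maximum Degree & Time\\ \hline\hline
\cite{FR92} & $\opt+1$ & $\tO(mn)$\\ \hline
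\cite{DHZ20} & $(1+\eps)\opt+O(\eps^{-2}\log n)$ & $\tO(m/\eps^7)$\\ \hline
\cite{BFW26} & $\opt+1$ & $\tO(mn^{3/4})$\\ \hline
\cite{BFSW26}, Theorem~\ref{thm:one} & $\lceil(1+\eps)\opt\rceil+1$ & $\tO(m/\eps^2)$\\ \hline
\cite{BFSW26}, Theorem~\ref{thm:two} & $\opt+1$ & $\tO(mn^{2/3})$\\ \hline
Theorem~\ref{thm:three} & $\opt+1$ & $m^{1+o(1)}\sqrt n$\\ \hline
\end{tabular}
\caption{Algorithms that construct a low-degree spanning tree.}
\label{tab:results}
\end{table}

\paragraph{Our Approach.}
We maintain a forest of maximum degree at most $k$ and reduce its number $f$ of
components. A component may attach itself to an outside node. If that node has
no room, it evicts one of its child subtrees, which then attaches itself
elsewhere, and so on. This looks like an augmenting path in a bipartite graph
of subtrees and nodes. The difficulty is that subtrees are nested, so moving
one of them disturbs others.

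We allow only whole components and \emph{light} subtrees to move, and call
these \emph{branches}. Every node lies in $O(\log n)$ branches. Hence the
bipartite graph can be built in near-linear time, and an augmenting path of
length $H$ disturbs only $O(H\log n)$ other paths on average. We can therefore
ignore the nesting while computing the matching, and discard conflicting paths
afterwards. The restriction to branches costs nothing in the degree bound: the
bipartite graph still expands by a factor $(k-1)/\opt$
(Lemma~\ref{lem:hall}), so it has $\Omega(f)$ short augmenting paths.

\paragraph{Comparison to Previous Work.}
Reducible nodes, the degree reduction of Lemma~\ref{lem:reduce}, and the use of
a separating node set to bound $\opt$ are due to \cite{FR92}. Matching
components to nodes goes back to \cite{FR90}. From \cite{BFW26} we take the
ideas of growing a bounded-degree forest, running the procedure of \cite{FR92}
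inside pendant subtrees, and linking such subtrees into chains found by
blocking flows. The ``molecules'' of \cite{BFW26} are disjoint and of bounded
size, whereas branches are nested and may be large. The parameters and outer
loops of Section~\ref{sec:framework} follow \cite{BFSW26}, whose analysis also
exhibits a geometrically growing family of pendant subtrees. The heavy-light
decomposition is from \cite{ST83}.

What is new here is the reduction to a static matching problem on branches,
together with its expansion lemma. It removes the need for the configurations,
touched regions, dirty nodes, levels, backward search, pseudo-chains and stable
chains of \cite{BFSW26}.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:framework} states
the core subroutine and derives the three theorems from it.
Section~\ref{sec:blocks} defines augmenting chains and applies them,
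Section~\ref{sec:search} finds them, and Section~\ref{sec:analysis} shows that
enough are found.

\section{Notations and Preliminaries}\label{sec:prelim}

We assume that $G$ is simple and $n\ge3$, so $\opt\ge2$. The notation $\tO$
hides factors polylogarithmic in $n$, and $L:=1+\lfloor\log_2n\rfloor$. For
$U\subseteq V$, let $\vol(U):=\sum_{v\in U}\deg_G(v)$. Every forest $\F$ is a
subgraph of $G$ with node set $V$, and $P^\F_{u,v}$ is its path between two
nodes $u,v$ of one component. Fix an integer $k\ge2$. A forest is
\textbf{feasible} if all its degrees are at most $k$. A node of a feasible
forest is \textbf{saturated} if its degree is $k$, and \textbf{slack}
otherwise.

\begin{fact}[Dynamic trees \cite{ST83,AHLT05}]\label{fact:trees}
A forest $\F$ with marked nodes can be maintained deterministically, with
$\tO(n)$ initialization time and $O(\log n)$ amortized time for each of these
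operations: insert or delete an edge; mark or unmark a node; test whether $u,v$
are connected; return the first edge of $P^\F_{u,v}$; return a marked node of
$P^\F_{u,v}$ if there is one.
\end{fact}

Consider a bipartite graph in which each right node $z$ has an integer capacity
$b(z)\ge0$. An \textbf{assignment} maps some of the left nodes to neighbors,
with at most $b(z)$ of them mapped to $z$. If exactly $b(z)$ are, $z$ is
\textbf{full}. An \textbf{augmenting path} is an alternating path from an
unassigned left node to a right node that is not full. Its \textbf{length} is
its number of left nodes.

\begin{fact}[Blocking flows \cite{Din70,HK73}]\label{fact:hk}
Given a bipartite graph with $s$ nodes and edges, an assignment, and an integer
$H\ge1$, one can deterministically perform in $O(sH)$ time a sequence of
augmentations, each along a path of length at most $H$, after which no
augmenting path of length at most $H$ remains.
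\end{fact}

The next fact is needed only for Theorem~\ref{thm:three}.

\begin{fact}[\cite{BCK23}]\label{fact:flow}
In a directed network with $s$ arcs and polynomially bounded integer
capacities, an integral maximum flow can be found deterministically in
$s^{1+o(1)}$ time.
\end{fact}

\paragraph{Reducible Nodes.}
Let $\F$ be a forest, $X\subseteq V$ and $A\subseteq E$. The \textbf{closure}
$\cl_\F(X,A)$ is the smallest set $R\supseteq X$ with the following property:
whenever an edge $(u,v)\in A$ joins two nodes of $R$ in the same component of
$\F$, all nodes of $P^\F_{u,v}$ are in $R$. The following is a local form of
the procedure of \cite{FR92}.

\begin{lemma}[Degree Reduction]\label{lem:reduce}
Suppose that $\F$ is stored as in Fact~\ref{fact:trees}. Given $X$ and $A$, we
can determine in $\tO(|X|+|A|)$ time which endpoints of edges of $A$ lie in
$R:=\cl_\F(X,A)$. If some edge of $A$ joins two nodes of $R$ in different
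components, then within the same time we can turn $\F$ into a forest with one
component fewer, in such a way that:
\begin{enumerate}
\item The degree of a node of $X$ grows by at most one, and no other degree
grows.
\item Every inserted edge is in $A$, and every deleted edge lies on
$P^\F_{u,v}$ for some $(u,v)\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the endpoints of edges of $A$ that are not in $X$. While some unprocessed
edge of $A$ has both ends unmarked and in the same component, process it by
unmarking all nodes on the forest path between its ends. With a queue of such
edges, this takes $O(|A|)$ operations of Fact~\ref{fact:trees}. Let
$e_1,\dots,e_r$ be the processed edges in order, let $P_1,\dots,P_r$ be their
paths, and put $R_i:=X\cup V(P_1)\cup\dots\cup V(P_i)$. An endpoint is unmarked
after step $i$ exactly when it is in $R_i$. So both ends of $e_i$ are in
$R_{i-1}$, and $R_r=R$. This proves the first statement.

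For the second, insert the edge that joins two components, and put a
\emph{token} on each of its ends. Then do the following for $i=r,\dots,1$. If a
node $z\in R_i\setminus R_{i-1}$ has a token, insert $e_i$, delete an edge of
$P_i$ incident on $z$, and replace the token on $z$ by one token on each end of
$e_i$. We claim that just before step $i$, and for $i=0$ at the end:
\begin{itemize}
\item the current forest contains the induced subforest $\F[R_i]$;
\item the tokens lie in $R_i$, in pairwise different components of $\F[R_i]$;
\item the degree of each node has grown by at most its number of tokens.
\end{itemize}
This holds for $i=r$. Consider step $i$. The set $R_i\setminus R_{i-1}$ lies on
$P_i$, hence in one component of $\F[R_i]$, and so has at most one token. If it
has none, the claim passes to $i-1$. Otherwise $z$ is an inner node of $P_i$,
and $P_i$ is present in the current forest. The exchange therefore yields a
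forest with the same components, and it preserves the third property. The
deleted edge is not in $\F[R_{i-1}]$, since $z\notin R_{i-1}$. For the same
reason, the two new tokens are in different components of $\F[R_{i-1}]$. They
share no component with another token, because they lie in the component of $z$
in $\F[R_i]$. This proves the claim.

At the end the tokens are on distinct nodes of $R_0=X$, which gives
guarantee~1. Guarantee~2 holds by construction. Tokens are only placed on
endpoints of edges of $A$, so the node $z$ in step $i$ is one of those unmarked
by $e_i$. Thus these steps also take $O(|A|)$ operations, if we record an
incident edge of $P_i$ for each node when it is unmarked.
\end{proof}

\section{Our Framework}\label{sec:framework}

For a forest with $f\ge2$ components, we use one of two parameter settings:
\begin{equation}\label{eq:param}
k\ge(1+\eps)\opt+1,\ \ H:=\lceil\log_{1+\eps}n\rceil
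\qquad\text{or}\qquad
k\ge\opt+1,\ \ H:=\left\lceil\frac{2n}{f-1}\right\rceil .
\end{equation}

\begin{theorem}\label{thm:core}
Let $k\ge\opt+1$. Given a feasible forest with $f\ge2$ components, we can
deterministically compute a feasible forest in which the number of components
is smaller by at least
\begin{enumerate}
\item[(a)] $(f-1)/(20HL)$, in $\tO(mH)$ time, if $k$ and $H$ are as in
\eqref{eq:param};
\item[(b)] one, in $\tO(m)$ time;
\item[(c)] $(f-1)^2/(10nL)$, in $m^{1+o(1)}$ time.
\end{enumerate}
The procedures do not use the value of $\opt$. For every $k\ge2$, they keep to
these time bounds and return a feasible forest.
\end{theorem}

Calling (a) $O(L)$ times removes $\Omega(f/H)$ components in $\tO(mH)$ time,
which is the guarantee of the core subroutine of \cite{BFSW26}. Each proof
below starts from the forest without edges, and takes $k$ to be the degree
bound in the theorem. Remark~\ref{rem:search} removes the need to know it.

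\begin{proof}[Proof of Theorem~\ref{thm:one}]
Use the first setting of \eqref{eq:param}, so $H=O(\eps^{-1}\log n)$. Each call
to (a) multiplies $f-1$ by at most $1-1/(20HL)$. Hence $f=1$ after
$O(HL\log n)$ calls, and the total time is $\tO(mH^2)=\tO(m/\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
While $f-1\ge n^{2/3}$, call (a) with the second setting of \eqref{eq:param}.
Here $H=O(n^{1/3})$, so there are $\tO(n^{1/3})$ calls, each taking
$\tO(mn^{1/3})$ time. Finish with at most $n^{2/3}$ calls to (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
While $f-1\ge\sqrt n$, call (c). Each call multiplies $f-1$ by at most
$1-1/(10L\sqrt n)$, so there are $\tO(\sqrt n)$ calls. Finish with at most
$\sqrt n$ calls to (b).
\end{proof}

\begin{remark}\label{rem:search}
Let $k^\star$ be the degree bound in the theorem. We can run the algorithm with
any $k\ge2$, declaring failure as soon as a call makes less progress than
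Theorem~\ref{thm:core} states. The time bound is unchanged, and no
$k\ge k^\star$ fails. Now use binary search, maintaining integers $k_0<k_1$
such that $k_0=1$ or the run with $k_0$ failed, and a spanning tree of maximum
degree at most $k_1$ is known. Initially $k_0=1$ and $k_1=n-1$. After
$O(\log n)$ runs, $k_1=k_0+1\le k^\star$.
\end{remark}

The rest of the paper proves Theorem~\ref{thm:core}. From now on $\F$ is the
input forest, and all definitions refer to $\F$, even while a copy of it is
being modified.

\section{Basic Building Blocks}\label{sec:blocks}

\subsection{Branches and Their Exits}

Root each component of $\F$ arbitrarily. For every node that has children, call
one child with the most descendants \textbf{heavy}, and the others
\textbf{light}.

\begin{definition}
A \textbf{branch} is the set $U$ consisting of a node $x$ and all its
descendants, where $x$ is a root or a light child. We call $x$ the \textbf{top}
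of $U$. If $x$ is a root, $U$ is a \textbf{root branch}. Otherwise we write
$p(U)$ for the parent of $x$, and say that $U$ \textbf{hangs from} $p(U)$.
\end{definition}

\begin{observation}\label{obs:branch}
Branches have the following properties.
\begin{enumerate}
\item There are at most $n$ branches, and $f$ of them are root branches. Any
two branches are nested or disjoint.
\item Every node lies in at most $L$ branches. Hence $\sum_U\vol(U)\le2mL$.
\item A forest path with both ends outside a branch $U$ avoids $U$. If a forest
path has exactly one end in $U$, then $U$ is not a root branch and the path
contains $p(U)$.
\end{enumerate}
\end{observation}

Item~1 is immediate. Item~2 holds because a branch strictly inside another has
less than half its size. Item~3 holds because the only forest edge that can
leave $U$ is the one from its top to $p(U)$.

\begin{definition}
Let $X_U$ be the set of slack nodes of a branch $U$, and let $E_U$ be the set
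of edges of $G$ with both ends in $U$. The \textbf{reducible} nodes of $U$ are
those of $R(U):=\cl_\F(X_U,E_U)\subseteq U$. An \textbf{exit} of $U$ is a node
outside $U$, other than $p(U)$, that is adjacent in $G$ to a node of $R(U)$.
\end{definition}

If $|U|=1$ then $R(U)=X_U$, and otherwise every node of $U$ is an endpoint of
an edge of $E_U$. So Lemma~\ref{lem:reduce} gives $R(U)$, and hence the exits
of $U$, in $\tO(\vol(U))$ time. Over all branches this is $\tO(m)$.

\subsection{Augmenting Chains}

\begin{definition}
An \textbf{augmenting chain}, or simply a chain, of \textbf{length} $h\ge1$ is
a sequence
\[
\Gamma=(U_0,z_1,U_1,z_2,\dots,U_{h-1},z_h)
\]
in which $U_0,\dots,U_{h-1}$ are distinct branches, $U_0$ is a root branch,
$z_{i+1}$ is an exit of $U_i$ for $0\le i<h$, and $z_i=p(U_i)$ for $1\le i<h$.
The nodes $z_i$ are the \textbf{stops} of $\Gamma$, and $\Gamma$ \textbf{ends}
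at $z_h$. A \textbf{packing} is a set of chains such that no branch occurs in
two of them, and at most $k-\deg_\F(z)$ of them end at any node $z$.
\end{definition}

Note that the branches in a packing, or even in one chain, may be nested.

\begin{lemma}[Applying a Packing]\label{lem:apply}
Let $H\ge1$ be a real number. Given a packing of $\tau$ chains of total length
at most $\tau H$, we can compute in $\tO(m)$ time a feasible forest with at
least $\tau/(10HL)$ fewer components than $\F$.
\end{lemma}

\begin{proof}
\textbf{Selecting chains.}
Two chains \emph{conflict} if a stop of one lies in a branch of the other. A
stop lies in at most $L$ branches, each of which occurs in at most one chain.
So there are at most $\tau HL$ conflicting pairs. They can be listed in
$\tO(n)$ time, as the total length of a packing is at most $n$. At least
$\tau/2$ chains are in at most $4HL$ conflicts each. Among these we greedily
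select at least $(\tau/2)/(4HL+1)\ge\tau/(10HL)$ chains, no two of which
conflict.

The \emph{span} of a chain is the union of its branches and its set of stops.
We have:
\begin{equation}\label{eq:span}
\text{The span of a selected chain meets no branch of another selected chain.}
\end{equation}
For stops this is the absence of conflicts. If branches of two chains meet,
then one of them, say $U$, is strictly inside the other. Then $p(U)$ is a stop
that lies in the larger branch, which is again a conflict.

\medskip\noindent\textbf{Applying one chain.}
We process the selected chains one at a time, modifying a copy $\F'$ of $\F$.
We maintain that every branch $U$ of an unprocessed selected chain is
\emph{intact}: the edges with an end in $U$ are the same in $\F'$ as in $\F$.
In particular, Observation~\ref{obs:branch}(3) holds for $U$ in $\F'$.

Let $\Gamma=(U_0,z_1,\dots,U_{h-1},z_h)$ be the next chain. For $0\le i<h$,
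choose $w_i\in R(U_i)$ adjacent to $z_{i+1}$, and put
\[
X_\Gamma:=\{z_h\}\cup\bigcup_{i=0}^{h-1}X_{U_i},\qquad
A_\Gamma:=\bigcup_{i=0}^{h-1}\bigl(E_{U_i}\cup\{(w_i,z_{i+1})\}\bigr),\qquad
R:=\cl_{\F'}(X_\Gamma,A_\Gamma).
\]
Since $U_i$ is intact, $R\supseteq R(U_i)$, so every $w_i$ is in $R$. Also
$z_h\in R$. Take the smallest $i\ge0$ with $z_{i+1}\in R$. If $w_i$ and
$z_{i+1}$ were connected in $\F'$, the path between them would have exactly one
end in $U_i$. Then $i\ge1$ and the path contains $p(U_i)=z_i$. This puts $z_i$
in $R$, contrary to the choice of $i$. So $(w_i,z_{i+1})$ joins two nodes of
$R$ in different components, and we apply Lemma~\ref{lem:reduce} to
$(\F',X_\Gamma,A_\Gamma)$ to remove one component.

Let $U$ be a branch of a later selected chain. By \eqref{eq:span}, no edge of
$A_\Gamma$ has an end in $U$, so the forest path between the ends of such an
edge avoids $U$. By guarantee~2 of Lemma~\ref{lem:reduce}, $U$ stays intact.

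\medskip\noindent\textbf{Feasibility and running time.}
By guarantee~1, the degree of a node $v$ grows in total by at most the number
of selected chains $\Gamma$ with $v\in X_\Gamma$. Every node of $X_\Gamma$ is
slack in $\F$. If $v$ lies in a branch of a selected chain, then by
\eqref{eq:span} it is in at most one set $X_\Gamma$. Otherwise $v\in X_\Gamma$
only if $\Gamma$ ends at $v$, which happens at most $k-\deg_\F(v)$ times. In
both cases the final degree is at most $k$. Finally, no branch occurs twice, so
$\sum_\Gamma(|X_\Gamma|+|A_\Gamma|)=O(\sum_U\vol(U))=O(mL)$.
\end{proof}

\section{Searching for Augmenting Chains}\label{sec:search}

\paragraph{The Network.}
Let $\N$ be the network on a source, a sink, the branches and the nodes of $G$,
with the following $O(mL)$ arcs.
\begin{itemize}
\item Each branch $U$ has one entering arc, of capacity one. It comes from the
source if $U$ is a root branch, and from $p(U)$ otherwise.
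\item Each branch has an arc of capacity one to each of its exits.
\item Each node $z$ has an arc of capacity $k-\deg_\F(z)$ to the sink.
\end{itemize}
A packing of $\tau$ chains gives a flow of value $\tau$ in $\N$. Conversely,
decomposing an integral flow of value $\tau$ into paths, and dropping cycles,
gives a packing of $\tau$ chains in linear time.

\paragraph{The Bipartite Graph.}
It is convenient to view such flows as assignments of branches to nodes. Join
each branch $U$ to the set $N(U)$ consisting of its exits and, if it exists,
$p(U)$. Give each node $z$ the capacity
\[
b(z):=k-\deg_\F(z)+|\{U:\ U\text{ hangs from }z\}|.
\]
Every forest edge at $z$ leads to a branch hanging from $z$, except for the
edges to its parent and to its heavy child. Therefore
\begin{equation}\label{eq:cap}
b(z)\ge k-2\ \text{ for every }z,\qquad
b(z)\ge k-1\ \text{ if $z$ has no children.}
\end{equation}

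\paragraph{The Search.}
Given an integer $H\ge1$, let $M_0$ assign every non-root branch $U$ to $p(U)$.
It leaves the $f$ root branches unassigned, and has spare capacity
$k-\deg_\F(z)$ at each node $z$. Apply Fact~\ref{fact:hk} to $M_0$ and $H$. Let
$M$ be the resulting assignment, and $\tau$ the number of augmentations
performed.

\begin{lemma}\label{lem:search}
In $\tO(mH)$ time we obtain a packing of $\tau$ chains of total length at most
$\tau H$.
\end{lemma}

\begin{proof}
The bipartite graph has size $O(mL)$, so the search takes $\tO(mH)$ time. An
augmentation assigns one new root branch and changes the assignment of at most
$H$ branches in all. It never unassigns a branch or lowers the load of a node.
For each of the at most $\tau H$ branches $U$ on which $M$ differs from $M_0$,
send one unit along the arc entering $U$ and on to the exit $M(U)$. The surplus
at a node $z$ is then the increase in its load, which lies between $0$ and
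$k-\deg_\F(z)$. Send it to the sink. This is an integral flow of value $\tau$
through at most $\tau H$ branches, and we decompose it into paths.
\end{proof}

\section{Analysis}\label{sec:analysis}

It remains to show that $\tau$ is large. In this section $k\ge\opt+1$, and
\[
\rho:=(k-1)/\opt\ge1.
\]
For a family $\U$ of branches, let $N(\U):=\bigcup_{U\in\U}N(U)$. For
$S\subseteq V$, let $b(S):=\sum_{z\in S}b(z)$.

\subsection{Expansion of the Bipartite Graph}

\begin{lemma}\label{lem:hall}
Every family $\U$ of branches satisfies $b(N(\U))\ge\rho\,(|\U|-1)$.
\end{lemma}

We prove this by deleting a set of nodes from $G$ and counting components. Put
$S:=N(\U)$. Call a node $v$ \emph{covered} if it lies in a member of $\U$, and
in that case let $U(v)$ be the smallest such member. Define
\[
B:=\{v\notin S:\ v\text{ is covered and }v\notin R(U(v))\},\qquad W:=S\cup B.
\]
Let $\U^+$ consist of $\U$ and all branches that hang from a node of $B$. The
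nodes of $B$ are saturated, so by \eqref{eq:cap} at least $k-2$ branches hang
from each of them. None of these branches is in $\U$, because $p(U)\in S$ for
every non-root $U\in\U$. Hence
\begin{equation}\label{eq:plus}
|\U^+|\ge|\U|+(k-2)|B|.
\end{equation}

\begin{claim}\label{claim:cut}
No edge of $G-W$ has exactly one end in a member of $\U^+$.
\end{claim}

\begin{proof}
Let $(u,v)$ be an edge of $G-W$. Members of $\U^+$ contain only covered nodes,
so we may assume that $u$ is covered. As $u\notin W$, we have $u\in R(U(u))$.
As $v\notin S$, it follows that $v\in U(u)$. So $v$ is covered too, and by
symmetry $v\in R(U(v))$ and $u\in U(v)$. Thus $U(u)=U(v)=:U$, and $u,v$ lie in
exactly the same members of $\U$.

By the definition of the closure, $P^\F_{u,v}$ lies in $R(U)$. A member of $\U$
strictly inside $U$ contains neither $u$ nor $v$, so the path avoids it. Hence
every node $x$ on the path has $U(x)=U$, and so $x\notin B$. By
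Observation~\ref{obs:branch}(3), no branch hanging from a node of $B$ contains
exactly one of $u,v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
The \emph{tip} of a branch is the childless node reached from its top by
repeatedly moving to the heavy child. A branch is the smallest one containing
its tip. So of any two distinct branches, at least one does not contain the tip
of the other. The tips of the members of $\U^+$ are therefore distinct, and by
Claim~\ref{claim:cut}, those outside $W$ lie in different components of $G-W$.
A tip is slack, so it is not in $B$. If $\ell$ is the number of childless nodes
in $S$, then $G-W$ thus has at least $|\U^+|-\ell$ components.

On the other hand, $G$ has a spanning tree of maximum degree $\opt$. Deleting
the nodes of $W$ from this tree one by one adds at most $\opt-1$ components
each time. With \eqref{eq:plus}, we get
\[
|\U|+(k-2)|B|-\ell\ \le\ 1+(\opt-1)(|S|+|B|).
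\]
Since $k-2\ge\opt-1$, this gives $|\U|-1\le(\opt-1)(|S|-\ell)+\opt\ell$. Now
multiply by $\rho$. As $\rho\opt=k-1$ and $\rho(\opt-1)\le k-2$, we conclude
from \eqref{eq:cap} that
\[
\rho\,(|\U|-1)\le(k-2)(|S|-\ell)+(k-1)\ell\le b(S).\qedhere
\]
\end{proof}

\subsection{Counting the Chains}

As usual in matching theory, expansion forces short augmenting paths.

\begin{lemma}\label{lem:count}
The search of Section~\ref{sec:search} yields $\tau>f-1-n/\sigma$, where
$\sigma:=1+\rho+\dots+\rho^H$.
\end{lemma}

\begin{proof}
Let $\U_0$ be the family of the $g:=f-\tau$ branches that $M$ leaves
unassigned. Let $\U_{i+1}$ consist of $\U_0$ and all branches that $M$ assigns
to nodes of $N(\U_i)$. By induction, each node of $N(\U_i)$ is reached from
$\U_0$ by an alternating path with at most $i+1$ branches. No augmenting path
of length at most $H$ exists, so for $i<H$ all these nodes are full.
Lemma~\ref{lem:hall} then gives
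\[
|\U_{i+1}|-1=g-1+b(N(\U_i))\ge(g-1)+\rho\,(|\U_i|-1).
\]
Starting from $|\U_0|-1=g-1$, we obtain $(g-1)\sigma\le|\U_H|-1<n$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Each procedure computes the branches and their exits in $\tO(m)$ time, finds a
packing, and applies Lemma~\ref{lem:apply}. Feasibility and the time bounds
hold for every $k\ge2$, since $\opt$ enters only the lower bound on the size of
the packing.

For (a), use the packing of Lemma~\ref{lem:search}. In the first setting of
\eqref{eq:param}, $\sigma\ge(1+\eps)^H\ge n$, so Lemma~\ref{lem:count} gives
$\tau\ge f-1$. In the second, $\sigma\ge H\ge2n/(f-1)$, so $\tau\ge(f-1)/2$. In
both cases Lemma~\ref{lem:apply} removes at least $(f-1)/(20HL)$ components.

Lemmas~\ref{lem:search} and~\ref{lem:count} with $H=n$ show that a packing of
at least $f-1\ge1$ chains exists. For (b), find one source-to-sink path along
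arcs of positive capacity in $\N$, by breadth-first search. This is a packing
of one chain, and Lemma~\ref{lem:apply} removes a positive number of
components.

For (c), compute a maximum flow in $\N$ by Fact~\ref{fact:flow}, and decompose
it into a packing of at least $f-1$ chains. Their total length is at most $n$,
as no branch occurs twice. Lemma~\ref{lem:apply} with $H=n/(f-1)$ removes at
least $(f-1)^2/(10nL)$ components.
\end{proof}

\end{document}
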